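\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}{\bf Proposition}[section]

\newcommand{\PT}{{\cal PT}}
\newcommand{\cN}{{\cal N}}
\newcommand{\bW}{{\bf W}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Classification of nonlinear modes in $\PT$-symmetric discrete nonlinear Schr\"odinger chains with arbitrary gain and loss}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the parity-time ($\PT$-) invariant stationary modes of a discrete nonlinear Schr\"odinger chain with an arbitrary $\PT$-symmetric distribution of gain and loss. At every energy $E\geq 100$, whatever the length of the chain and its coefficients, a ternary word is the code of one mode or of none, according to whether certain loads are less than one. Only loads within $15/E$ of one are left undecided. As $E\to\infty$, the test becomes algebraic and covers the resonant chains excluded from the known count of $2^{N+1}-2$ modes on $2N$ sites. It has a closed form if all the gain lies in one half of the chain. In particular, a pair of defects at the sites $d\geq 2$ and $1-d$ supports on the order of $3^N/\sqrt{d}$ modes.
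\end{abstract}

\section{Introduction}
\label{intro}

The subject of this paper is the chain of the discrete nonlinear Schr\"odinger (dNLS) type
\begin{equation}
\label{dnls}
i \frac{d q_n}{d t} = q_{n+1} + q_{n-1} + i \gamma_n q_n + \left[(1-\chi_n)|q_{n}|^2+\chi_n|q_{1-n}|^2\right] q_n,
\end{equation}
introduced by Pelinovsky, Zezyulin and Konotop \cite{PZK}. The sites are $1-N\leq n\leq N$, with $q_{-N}=q_{N+1}=0$. The coefficients are real, and the relations $\gamma_{1-n}=-\gamma_n$ and $\chi_{1-n}=\chi_n$ make the chain $\PT$ symmetric. We also allow $N=\infty$, in which case all sequences are assumed to be square summable.

For an energy $E>0$, the substitution $q_n=\sqrt{E}\,W_ne^{-iEt}$ with $W_{1-n}=\bar W_n$ removes $\chi_n$ and gives
\begin{equation}
\label{stat}
\left[E(1-|W_n|^2)-i\gamma_n\right]W_n=W_{n+1}+W_{n-1}.
\end{equation}
By a {\em mode} we mean a nonzero solution of (\ref{stat}) that is $\PT$ invariant, $W_{1-n}=\bar W_n$. The gauge-equivalent modes $\bW$ and $-\bW$ are identified, and $\cN(E)$ denotes the number of modes.

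If all $\gamma_n$ vanish, solutions with large $E$ are obtained by continuation from the anticontinuum limit \cite{ELS,MA} and are coded by words in three letters \cite{ABK}. With gain and loss, modes of short chains were found in \cite{LK,ZK}. The anticontinuum limit was adapted to lattices of dimers in \cite{KPZ} and to the alternating chain in \cite{KPT}. The closest earlier result is the classification in \cite{PZK}, reviewed in \cite{KYZ}. Put $\Sigma_{K,M}=\sum_{n=K}^M\gamma_n$. If $N<\infty$ and
\begin{equation}
\label{old}
|\Sigma_{K,M}|<1\quad (1\leq K\leq M\leq N),\qquad \Sigma_{K,M}\neq 0\quad (2\leq K\leq M\leq N),
\end{equation}
then $\cN(E)=2^{N+1}-2$ for all sufficiently large $E$, and the excited sites of each mode form a single central block. Later work has applied the continuation method to other geometries, such as square lattices \cite{XKP} and star graphs \cite{Akramov}.

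We call a chain {\em resonant} if the second condition in (\ref{old}) fails. Three configurations are standard:
\begin{enumerate}
\item the {\em defect} chain, where $\gamma_d=\gamma$ and the other $\gamma_n$ with $n\geq1$ vanish;
\item the {\em alternating} chain, $\gamma_n=(-1)^n\gamma$;
\item the {\em clustered} chain, $\gamma_n=\gamma$ for $n\geq 1$.
\end{enumerate}
The first two are resonant for every $N\geq3$. Resonant chains were left open in \cite{PZK}, where additional modes were expected only in special cases. For the other chains, \cite{PZK} gives no estimate of the energy at which the count becomes valid.

Our main result, Theorem~\ref{th-main}, needs neither condition in (\ref{old}) and holds at every energy $E\geq100$, for all $N\leq\infty$ and all real $\gamma_n$. To each pair of consecutive excited sites it assigns a {\em load}. This is the net gain of the outer part of the chain divided by the largest current that can tunnel between the two sites. A ternary word is the code of exactly one mode if all its loads are less than $1-15/E$. It is the code of no mode if the first load to violate this bound exceeds $1+15/E$.

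We draw three consequences. First, we obtain an explicit energy above which the count of \cite{PZK} holds. For the clustered chain with weak gain the true threshold is $\gamma^{-1}+O(1)$, uniformly in $N$. Second, as $E\to\infty$ the modes of any finite chain are determined by a finite algebraic test, with at most finitely many exceptional strengths for each shape of the gain and loss. Third, if $\gamma_n\geq0$ for $n\geq1$, the outcome of the test can be read directly from the word. For the defect chain with $d\geq2$ this gives on the order of $3^N/\sqrt d$ modes, even for arbitrarily strong gain.

Several ingredients are known. Solving a nonlinear chain recursively from one end is standard in transmission problems \cite{HT}. Interactions across empty sites were studied for conservative lattices in \cite{PKF,PS}. Power balance is a known obstruction to the continuation of nonsymmetric states \cite{Yang}. The bound on the loads is an analogue of the flow condition for Kuramoto oscillators on a tree \cite{DCB}. In that problem the flows are prescribed, whereas here they depend on the unknown solution and must be compared with exponentially small capacities.

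Section~\ref{sec:rec} reduces (\ref{stat}) to a recursion along the chain. Section~\ref{sec:class} contains the classification at finite energy. Section~\ref{sec:limit} treats the limit $E\to\infty$, and Section~\ref{sec:concl} collects the results and their limitations.

\section{Reduction to a recursion along the chain}
\label{sec:rec}

We build solutions from the outer end of the chain towards its center, one excited site at a time. The estimates of this section do not depend on $\gamma_n$ or on the distances between excited sites, and they do not deteriorate from one step to the next. Throughout,
$$
E\geq100,\qquad \delta=1/E,\qquad I=[1-2\delta,1+2\delta]\subset[0.98,1.02].
$$

\subsection{Excited sites and gaps}

\begin{proposition}
\label{pr-sites}
Every site of a mode is either {\em excited}, $|W_n|\in I$, or {\em quiet}, $|W_n|\leq3\delta$. The set of excited sites is finite and nonempty.
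\end{proposition}

\begin{proof}
Let $\mu=\max|W_n|>0$. By (\ref{stat}), each $x=|W_n|$ satisfies $x|1-x^2|\leq2\delta\mu$. Taking $x=\mu$ gives $\mu\in I$, so $x|1-x^2|\leq2.04\delta$ at all sites. The concave function $x(1-x^2)$ exceeds $2.04\delta$ at $x=3\delta$ and at $x=1-2\delta$, and hence between these points. Finiteness follows from square summability.
\end{proof}

For sites $a<b$, the {\em gap} $a<n<b$ has length $\ell=b-a-1$. Let $L$ be the $\ell\times\ell$ tridiagonal matrix with diagonal entries $E-i\gamma_n$, $a<n<b$, and off-diagonal entries $-1$. Put $\Delta=\Delta_{ab}=\det L$, with $\Delta=1$ if $\ell=0$. Since $\Re\langle Lu,u\rangle\geq(E-2)\|u\|^2$ in the Euclidean norm,
\begin{equation}
\label{det}
\|L^{-1}\|\leq (E-2)^{-1},\qquad |\Delta|\geq(E-2)^\ell .
\end{equation}

\begin{proposition}
\label{pr-gap}
For complex $z,y$ with $|z|,|y|\leq2$, equations (\ref{stat}) in the gap with $U_a=z$ and $U_b=y$ have exactly one solution $U(z,y)$ such that $|U_n|\leq5\delta$ for $a<n<b$. In the Euclidean norm over the gap,
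\begin{equation}
\label{lip}
\|U(z,y)\|\leq5\delta,\qquad \|U(z,y)-U(z',y')\|\leq\tfrac54\delta\,(|z-z'|+|y-y'|).
\end{equation}
The same holds for the outer gap, where $b=N+1\leq\infty$ and $y=0$. For a finite gap, moreover,
\begin{equation}
\label{trans}
U_{b-1}(z,y)-U_{b-1}(z',y)=\frac{z-z'}{\Delta\,(1+\eta)}\quad\mbox{with } |\eta|\leq\delta .
\end{equation}
\end{proposition}

\begin{proof}
Write the equations as $U_n=(U_{n+1}+U_{n-1}+E|U_n|^2U_n)/(E-i\gamma_n)$. The right-hand side preserves the closed set of square summable sequences with $|U_n|\leq5\delta$. Since
\begin{equation}
\label{cubic}
\left||u|^2u-|u'|^2u'\right|\leq\tfrac32(|u|^2+|u'|^2)\,|u-u'|,
\end{equation}
it is a contraction there with constant $2\delta+75\delta^2<3\delta$. This gives existence, uniqueness and the second bound in (\ref{lip}). The first bound follows because $U(0,0)=0$.

Relation (\ref{trans}) is trivial if $\ell=0$. Otherwise the difference $D=U(z,y)-U(z',y)$ solves
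$$
(L-\nu)D=(z-z',0,\ldots,0)^T,
$$
where $\nu$ is the diagonal matrix formed by the difference quotients of the cubic terms, with $\nu_n=0$ if $D_n=0$. By (\ref{lip}) and (\ref{cubic}), $\sum|\nu_n|\leq75\delta$. Hence the trace norm of $L^{-1}\nu$ is at most $75\delta/(E-2)\leq0.77\delta$. The trace norm bounds the sum of the moduli of the eigenvalues, so $\det(L-\nu)=\Delta(1+\eta)$ with $|\eta|\leq e^{0.77\delta}-1\leq\delta$. Cramer's rule gives $D_{b-1}=(z-z')/\det(L-\nu)$.
\end{proof}

By uniqueness, $U(e^{i\alpha}z,e^{i\alpha}y)=e^{i\alpha}U(z,y)$ for real $\alpha$.

\subsection{Tails and loads}

A {\em tail} at a site $b\geq1$ is a family of sequences $X(y)=(X_n(y))_{n\geq b}$, $y\in I$, that satisfy (\ref{stat}) for $n>b$, the outer boundary condition, and
\begin{equation}
\label{tail}
X_b(y)=y,\qquad |X_{b+1}(y)|\leq1.02,\qquad |X_{b+1}(y)-X_{b+1}(y')|\leq\sqrt E\,|y-y'|.
\end{equation}
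Proposition~\ref{pr-gap}, applied to the outer gap $n>b$, provides a tail at every $b$. We call it the {\em quiet tail}.

Fix a tail at $b$ and a site $a<b$. For $|z|\leq2$ and $y\in I$, let $\bW[z,y]$ be the sequence on $n\geq a$ obtained by joining $U(z,y)$ and $X(y)$ at $b$. It solves (\ref{stat}) at all $n>a$ except possibly $n=b$, where the equation reads
\begin{equation}
\label{F}
F(z,y):=E(1-y^2)-i\gamma_b-\frac{X_{b+1}(y)+U_{b-1}(z,y)}{y}=0 .
\end{equation}

\begin{proposition}
\label{pr-amp}
For $|z|\leq2$, the equation $\Re F(z,y)=0$ has exactly one root $y=Y(z)$ in $I$, and $|Y(z)-Y(z')|\leq\delta|z-z'|$. Put
$$
\zeta=z|\Delta|/\Delta,\qquad H(\zeta)=|\Delta|\,\Im F(z,Y(z)).
$$
If $\zeta-\zeta'=u+iv$ with real $u,v$, then
\begin{equation}
\label{H}
|H(\zeta)-H(\zeta')+v|\leq1.1\sqrt\delta\,|u|+4\delta|v| .
\end{equation}
\end{proposition}

\begin{proof}
The fraction in (\ref{F}) is bounded by $3.02/0.98<3.1$, whereas $E|1-y^2|\geq3.96$ at both ends of $I$. Thus a root exists. By (\ref{lip}) and (\ref{tail}), the Lipschitz constant of the fraction in $y$ is at most
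$$
\frac{\sqrt E+\frac54\delta}{0.98}+\frac{3.02}{0.98^2}\leq1.35\sqrt E .
$$
As $y+y'\geq1.96$, this gives
\begin{equation}
\label{theta}
F(z,y)-F(z,y')=-E(y^2-y'^2)(1+\theta),\qquad |\theta|\leq0.7\sqrt\delta\leq 0.07,
\end{equation}
so the root is unique.

Write $Y=Y(z)$ and $Y'=Y(z')$. Combining (\ref{trans}) and (\ref{theta}), we obtain
$$
i[H(\zeta)-H(\zeta')]=-p-s(1+\theta),\qquad p=\frac{u+iv}{Y(1+\eta)},\quad s=|\Delta|E(Y^2-Y'^2).
$$
Since $s$ is real,
$$
s=-\frac{\Re p}{1+\Re\theta},\qquad H(\zeta)-H(\zeta')=-\Im p+\frac{\Im\theta}{1+\Re\theta}\,\Re p .
$$
Here $|p-(u+iv)|\leq3.1\delta|u+iv|$, and the last fraction is at most $0.76\sqrt\delta$ in modulus. The first identity and $|\Delta|\geq1$ give the Lipschitz bound for $Y$. The second bounds the left-hand side of (\ref{H}) by $0.76\sqrt\delta|u|+3.4\delta(|u|+|v|)$. It remains to use $\delta\leq0.1\sqrt\delta$.
\end{proof}

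We call $V=\bW[0,Y(0)]$ the {\em detached state}. It vanishes at $a$ and satisfies all the equations for $n>a$, except possibly the imaginary part of the equation at $b$. Its {\em net gain} $Q$ and the {\em load} $T$ are defined by
\begin{equation}
\label{load}
Q=\frac1{V_b^2}\sum_{n>a}\gamma_n|V_n|^2,\qquad T=|\Delta_{ab}\,Q| .
\end{equation}
Multiply the residual of (\ref{stat}) by $\bar V_n$ and sum over $n>a$. The sum converges also for $N=\infty$, since $(\gamma_nV_n)$ is square summable by (\ref{stat}). The coupling terms have a real sum, so $\Im F(0,Y(0))=-Q$. Therefore $T=|H(0)|$.

\begin{proposition}
\label{pr-link}
Consider solutions of (\ref{F}) with $|z|\in I$ and $y\in I$.
\begin{enumerate}
\item If $T>1+15\delta$, there are none.
\item If $T<1-15\delta$, there are exactly two with $|z|=x$ for each $x\in I$. They are $z=z_\pm(x)$, $y=Y(z_\pm(x))$, where
\begin{equation}
\label{zpm}
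\pm\Re(z_\pm/\Delta)>0,\qquad |z_\pm(x)-z_\pm(x')|\leq0.6\sqrt E\,|x-x'| .
\end{equation}
If also $a\geq1$, then each of the two families
\begin{equation}
\label{newtail}
X^\pm(x)=x^{-1}\,\overline{z_\pm(x)}\;\bW[z_\pm(x),Y(z_\pm(x))]
\end{equation}
is a tail at $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
The solutions correspond to the zeros $\zeta=u+iv$ of $H$ with $|\zeta|\in I$. At such a zero, (\ref{H}) with $\zeta'=0$ and the Cauchy--Schwarz inequality give
$$
T\leq(1+2\delta)\sqrt{1.21\delta+(1+4\delta)^2}\leq1+7\delta .
$$
This proves the first claim.

Let $T<1-15\delta$. Since $T<(1-4\delta)x$, it follows from (\ref{H}) that $H(ix)<0<H(-ix)$. Hence the circle $|\zeta|=x$ contains a zero with $u>0$ and a zero with $u<0$. Every zero with $|\zeta|\in I$ has $|u|\geq3\sqrt\delta$. Indeed, otherwise $(1-4\delta)|v|\leq T+3.3\delta$, so that $|v|\leq1-7.7\delta$ and
$$
|\zeta|^2\leq9\delta+(1-7.7\delta)^2<1-5\delta<(1-2\delta)^2 .
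$$

Now take zeros $u+iv$ and $u'+iv'$ with $uu'>0$ and with moduli $x,x'\in I$. By (\ref{H}), $|v-v'|\leq1.15\sqrt\delta\,|u-u'|$. Consequently,
$$
2.04\,|x-x'|\geq|x^2-x'^2|\geq(6-2.04\cdot1.15)\sqrt\delta\,|u-u'| .
$$
These two inequalities give uniqueness on each half of the circle, as well as (\ref{zpm}).

It remains to check (\ref{tail}) for $X^\pm$. Clearly $X_a^\pm(x)=x$. The value $X^\pm_b=Y(z_\pm)\bar z_\pm/|z_\pm|$ has modulus at most $1.02$, and its Lipschitz constant in $x$ is at most $(\delta+1.02/0.98)\,0.6\sqrt E\leq0.64\sqrt E$. This suffices if $b=a+1$. Otherwise $X^\pm_{a+1}(x)=U_{a+1}(x,X^\pm_b(x))$, and we apply (\ref{lip}).
\end{proof}

\section{Existence and classification of modes at finite energy}
\label{sec:class}

We first describe the coding and prove the main result, Theorem~\ref{th-main}. Proposition~\ref{pr-nonres} then makes the count of \cite{PZK} quantitative, and Theorem~\ref{th-cluster} locates its threshold for the clustered chain.

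A {\em word} is a nonzero sequence $\sigma=(\sigma_n)_{1\leq n\leq N}$ of letters $0,\pm1$ with finite support $b_1>b_2>\ldots>b_m\geq1$. Put $b_{m+1}=1-b_m$. The $k$th {\em link} of the word is the pair $(a,b)=(b_{k+1},b_k)$, where $1\leq k\leq m$. Thus the links are ordered from the outside, and the last one crosses the center.

By Proposition~\ref{pr-sites}, every mode has a {\em code}, which is the following word. At a quiet site, $\sigma_n=0$. At an excited site $b\geq1$, let $a$ be the nearest excited site on the left. Then $\sigma_b=1$ if $\Re(W_a\bar W_b/\Delta_{ab})\geq0$, and $\sigma_b=-1$ otherwise. For adjacent sites this is the usual distinction between in-phase and out-of-phase pairs.

To test a word, start with the quiet tail at $b_1$. At step $k$, use the current tail to compute the load $T_k$ of the $k$th link $(a,b)$. If $T_k<1-15\delta$, the link {\em passes}. In that case, if $k<m$, continue with the tail (\ref{newtail}) whose sign is $\sigma_b$. The word is {\em accepted} if all its links pass. It is {\em rejected} if the first link that does not pass has $T_k>1+15\delta$. The remaining words are {\em critical}.

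\begin{theorem}[on classification of modes]
\label{th-main}
Let $1\leq N\leq\infty$, let $\gamma_n=-\gamma_{1-n}$ be arbitrary real numbers, and let $E\geq100$. Every accepted word is the code of exactly one mode. No mode has a rejected word as its code.
\end{theorem}

\begin{proof}
Let $\bW$ be a mode with code $\sigma$. We claim that, at each step reached by the test, the restriction of $\bW$ to $n\geq b$ equals $X(|W_b|)$ up to a phase factor. Here $(a,b)$ is the current link and $X$ is the current tail. At the first step, this is the uniqueness in Proposition~\ref{pr-gap}.

Assume the claim at step $k$. Rotate $\bW$ so that $W_b=y>0$, and put $z=W_a$. By Proposition~\ref{pr-gap}, $\bW=\bW[z,y]$ for $n\geq a$. Thus (\ref{F}) holds with $|z|,y\in I$, and Proposition~\ref{pr-link} gives $T_k\leq1+15\delta$. If the link passes, then $z=z_{\sigma_b}(|z|)$, which is the claim for the next step. It follows that $\sigma$ is not rejected.

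Suppose that $\sigma$ is accepted. At the last link $a=1-b$, so $|z|=y$ and
\begin{equation}
\label{close}
y=Y(z_{\sigma_b}(y)).
\end{equation}
The right-hand side maps $I$ into itself with Lipschitz constant at most $0.6\sqrt\delta<1$. Hence (\ref{close}) has exactly one root, and $\bW$ is determined up to a phase factor. The condition $W_a=\bar W_b$ fixes this factor up to a sign. This proves uniqueness.

Conversely, for an accepted word take the root $y$ of (\ref{close}) and put $z=z_{\sigma_b}(y)$. Since $|z|=y$, the sequence $\bW[z,y]$ can be rotated so that $W_a=\bar W_b$. Then $W_n$ and $\bar W_{1-n}$ solve the same problem in the central gap, because $\gamma_{1-n}=-\gamma_n$. They coincide there by Proposition~\ref{pr-gap}. Extending the sequence by $W_{1-n}=\bar W_n$, we obtain a mode, and its code is $\sigma$ by construction.
\end{proof}

If no word is critical, $\cN(E)$ is therefore the number of accepted words. If all $\gamma_n$ vanish, so do all the loads, and we recover the ternary coding of \cite{ABK} for $\PT$-invariant solutions. Critical words account for mergers of modes. For example, the dimer ($N=1$) has $T_1=|\gamma_1|$, and its two modes merge at $|\gamma_1|=1$.

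The loads are easy to estimate. At step $k$, the detached state has $k$ excited sites and $k+1$ gaps, including the outer one. At each excited site, $\left||V_n/V_b|^2-1\right|\leq8.4\delta$. By (\ref{lip}), the sum of $|V_n/V_b|^2$ over each gap is at most $0.3\delta$. Hence
\begin{equation}
\label{Qest}
\Big|Q-\sum_{j=1}^k\gamma_{b_j}\Big|\leq9\delta\,\Gamma,\qquad \Gamma:=\sum_{n=1}^N|\gamma_n| .
\end{equation}

\begin{proposition}
\label{pr-nonres}
Let $N<\infty$ and $\mu>0$. Assume that $|\Sigma_{K,M}|\geq\mu$ for $2\leq K\leq M\leq N$, and that $\left||\Sigma_{K,M}|-1\right|\geq\mu$ for $1\leq K\leq M\leq N$. If $E\geq100$ and $E>(15+9\Gamma)/\mu$, then $\cN(E)=\sum 2^M$. The sum is taken over those $M\in\{1,\ldots,N\}$ for which $|\Sigma_{K,M}|<1$ for all $K=1,\ldots,M$.
\end{proposition}

\begin{proof}
Let $[K,M]$ be the outermost run of nonzero letters of a word. We have $\mu-9\delta\Gamma>15\delta$. By (\ref{Qest}), a link with $\ell=0$ and $b\in[K,M]$, once reached, passes if $|\Sigma_{b,M}|<1$ and causes rejection otherwise. If $K\geq2$ and the link with $b=K$ is reached, then $\ell\geq1$ and its load exceeds $15\delta(E-2)>14$. Thus the accepted words are those with support $[1,M]$ for the stated values of $M$, and all other words are rejected.
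\end{proof}

\begin{theorem}[on the clustered chain]
\label{th-cluster}
Let $\gamma_n=\gamma\in(0,1]$ for $n\geq1$, and let $E\geq100$. If the test reaches the $k$th link and its gap has length $\ell$, then
\begin{equation}
\label{Tcl}
(1-9\delta)\,k\gamma\,(E-2)^\ell\leq T_k\leq(1+9\delta)\,k\gamma\,(E+3)^\ell .
\end{equation}
If moreover $N\geq3$ and $\gamma N\leq\frac34$, then
$$
\begin{array}{ll}
\cN(E)=2^{N+1}-2 & \mbox{for } E\geq\gamma^{-1}+35,\\[1mm]
\cN(E)\geq3\cdot2^N-6 & \mbox{for } E\leq\gamma^{-1}-35 .
\end{array}
$$
\end{theorem}

\begin{proof}
The bounds preceding (\ref{Qest}) give $|Q-k\gamma|\leq[8.4k+0.3(k+1)]\gamma\delta\leq9k\gamma\delta$. Together with (\ref{det}) and $\|L\|\leq E+3$, this proves (\ref{Tcl}).

If $\gamma N\leq\frac34$, every link with $\ell=0$ has load less than $0.82$ and passes. This accounts for the $2^{N+1}-2$ words with supports $[1,M]$. If $E\geq\gamma^{-1}+35$, a link with $\ell\geq1$ has load at least $\gamma(E-11)\geq1+24\gamma>1+15\delta$, so all other words are rejected. If $E\leq\gamma^{-1}-35$, a first link with $\ell=1$ has load at most $(E+13)/(E+35)<1-15\delta$. Then the words with supports $[1,M]\setminus\{M-1\}$, $3\leq M\leq N$, are accepted too. There are $2^N-4$ of them.
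\end{proof}

For the clustered chain, (\ref{old}) requires $\gamma<1/N$. Theorem~\ref{th-cluster} shows that the count $2^{N+1}-2$ cannot hold above an energy independent of $N$, whereas Theorem~\ref{th-main} does.

\section{Classification in the anticontinuum limit}
\label{sec:limit}

We now fix $N<\infty$ and $\vec\gamma=(\gamma_1,\ldots,\gamma_N)$ and let $E\to\infty$. Constants $C$ and the symbols $O$ and $o$ may depend on $N$ and $\vec\gamma$. Theorem~\ref{th-limit} covers arbitrary coefficients. Theorem~\ref{th-sign} gives a closed formula for coefficients of one sign, and Theorem~\ref{th-defect} applies it to the defect chain.

\subsection{Arbitrary coefficients}

\begin{theorem}[on the algebraic test]
\label{th-limit}
Let $\sigma$ be a word. As long as all preceding links satisfy condition (\ref{cond}) below, the net gain of a link with gap length $\ell$ is a convergent series $Q=\sum_{j\geq0}Q_j\delta^j$ for small $\delta$. Each coefficient is obtained from $\vec\gamma$ by finitely many arithmetic operations and square roots. The condition is
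\begin{equation}
\label{cond}
Q_0=\ldots=Q_{\ell-1}=0,\qquad |Q_\ell|<1 .
\end{equation}
Call $\sigma$ {\em marginal} if the first link violating (\ref{cond}) has $Q_0=\ldots=Q_{\ell-1}=0$ and $|Q_\ell|=1$.
\begin{enumerate}
\item If all links satisfy (\ref{cond}), then for all large $E$ the word $\sigma$ is the code of exactly one mode. This mode is analytic in $\delta$ at $\delta=0$.
\item If some link violates (\ref{cond}) and $\sigma$ is not marginal, then for all large $E$ no mode has the code $\sigma$.
\item There is a polynomial $D_N$ with $D_N(0)\neq0$ such that no word is marginal if $D_N(\vec\gamma)\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
For the $j$th link, if it satisfies (\ref{cond}), let $P_j$ be its coefficient $Q_\ell$ and put
\begin{equation}
\label{cj}
c_j=\sigma_{b_j}\sqrt{1-P_j^2}\neq0 .
\end{equation}
We show by induction that the tail at step $k$ is real analytic near $(y,\delta)=(1,0)$, and that its Taylor coefficients are polynomials in $\vec\gamma,c_1^{\pm1},\ldots,c_{k-1}^{\pm1}$. These polynomials depend only on $N$ and on the support of $\sigma$.

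In a gap, $(1-i\delta\gamma_n-|U_n|^2)U_n=\delta(U_{n+1}+U_{n-1})$. By the analytic Implicit Function Theorem, $U$ is real analytic in the boundary data and $\delta$ near $\delta=0$. Its coefficients in powers of $\delta$ are polynomials in $\vec\gamma$, the boundary data and their conjugates. In particular, the assertion holds for $k=1$.

Assume it at step $k$. The function $Y=1+O(\delta)$ solves
$$
1-y^2=\delta\,\Re[(X_{b+1}+U_{b-1})/y].
$$
Hence $Y$, $Q$ and $h(z,\delta):=\Im F(z,Y(z))$ are analytic near $\delta=0$. Their coefficients in powers of $\delta$ are polynomials in $z$, $\bar z$, $\vec\gamma$ and $c_1^{\pm1},\ldots,c_{k-1}^{\pm1}$. Since $\delta^\ell\Delta\to1$, the load tends to $|Q_\ell|$ if $Q_0=\ldots=Q_{\ell-1}=0$, and to infinity otherwise.

By (\ref{H}), $\delta^{-\ell}[h(z,\delta)-h(0,\delta)]\to-\Im z$. Therefore $h=-Q-\delta^\ell[\Im z+\delta\rho(z,\delta)]$ with an analytic function $\rho$. Under (\ref{cond}), the equations for $z_\pm(x)$ become
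\begin{equation}
\label{ift}
\Im z+\delta\rho(z,\delta)+\sum_{j\geq\ell}Q_j\delta^{j-\ell}=0,\qquad |z|^2=x^2 .
\end{equation}
At $(x,\delta)=(1,0)$ they have the solution $z=c_k-iP_k$, where the Jacobian with respect to $(\Re z,\Im z)$ equals $-2c_k$. This solution has an analytic continuation, whose Taylor coefficients involve division only by $c_k$. By Proposition~\ref{pr-link}, the continuation is $z_{\sigma_b}(x)$ for small $\delta>0$ and $x\in I$. Formula (\ref{newtail}) completes the induction.

Claims 1 and 2 now follow from Theorem~\ref{th-main}. Analyticity of the mode follows by applying the Implicit Function Theorem to (\ref{close}).

For claim 3, fix a support and an index $k$. Regard each $P_j$, $j\leq k$, as the polynomial in $\vec\gamma,c_1^{\pm1},\ldots,c_{j-1}^{\pm1}$ obtained from (\ref{load}) by the recursion above. It vanishes identically at $\vec\gamma=0$, because every term of (\ref{load}) contains a factor $\gamma_n$. Call a polynomial in $\vec\gamma,c_1^{\pm1},\ldots,c_j^{\pm1}$ {\em regular} if it is nonzero at all points with $\vec\gamma=0$ and $c_1,\ldots,c_j\in\{1,-1\}$. The polynomial $1-P_k^2$ is regular, and it vanishes if the $k$th link makes the word marginal.

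Given a regular $\Phi(\vec\gamma,c_1,\ldots,c_j)$, form the product $\Phi(\ldots,c_j)\,\Phi(\ldots,-c_j)$, which is even in $c_j$. Multiply it by a power of $c_j^2$ to remove the negative powers of $c_j$, and substitute $c_j^2=1-P_j^2$. The result is regular and does not contain $c_j$. It vanishes at every zero of $\Phi$ that satisfies (\ref{cj}). Starting from $1-P_k^2$ and eliminating $c_{k-1},\ldots,c_1$ in turn, we reach a polynomial in $\vec\gamma$ that is nonzero at the origin. Let $D_N$ be the product of these polynomials over all supports and all $k$.
\end{proof}

The property $D_N(0)\neq0$ ensures that the exceptional set contains no linear subspace, and in particular no subspace defined by resonances. For {\em every} $\vec\gamma$, the modes of the chain with coefficients $t\vec\gamma$ are completely classified for all but finitely many real $t$. They are also completely classified for all sufficiently small $\vec\gamma$.

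The first two coefficients are simple. At the excited sites of the detached state, $|V_n|^2=1-\delta\Re[(V_{n+1}+V_{n-1})/V_n]$, while the quiet sites contribute $O(\delta^2)$ to $Q$. For the $k$th link this gives $Q_0=\sum_{j\leq k}\gamma_{b_j}$ and, if $Q_0=0$,
$$
Q_1=-\sum_{j<k:\ b_{j+1}=b_j-1}(\gamma_{b_j}+\gamma_{b_{j+1}})\,c_j .
$$
Suppose that $\Gamma<\frac12$ and $\Sigma_{K,M}=0$ for some $3\leq K\leq M\leq N$. Since $|Q_0|\leq\Gamma$, and $|Q_1|\leq2\Gamma$ when $Q_0=0$, all $2^{M-1}$ words with support $[1,M]\setminus\{K-1\}$ satisfy (\ref{cond}). Thus, for weak gain, every resonance with $K\geq3$ produces modes beyond those of \cite{PZK}.

\subsection{Coefficients of one sign}

If $\gamma_n\geq0$ for $n\geq1$, the leading terms of (\ref{load}) cannot cancel. The load is then governed by the amplitudes at the sites with gain, which destructive interference can make very small.

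To a word $\sigma$ we associate the sequence $(\eps_n)_{n\in\mathbb Z}$ defined by
$$
\eps_n=-\eps_{2N+2-n}=\prod_{j:\ 1\leq b_j\leq n}\sigma_{b_j}\qquad\mbox{for } n\in\{b_1,\ldots,b_m\},
$$
with $\eps_n=0$ elsewhere. For $1\leq d\leq N$, let
$$
r_d=\min\{j\geq0:\ \eps_{d+j}+\eps_{d-j}\neq0\}
$$
be the radius of antisymmetry at $d$. It is finite, because a nonzero sequence with finite support cannot be odd about both $d$ and $N+1$. Put $\kappa_d=1$ if $r_d=0$, and otherwise
$$
\kappa_d=|\eps_{d+r_d}+\eps_{d-r_d}|\prod_{0<j<r_d}2^{-|\eps_{d+j}|} .
$$
Finally, for a link $(a,b)$ with $\ell=b-a-1$, define
\begin{equation}
\label{tau}
\tau=\lim_{E\to\infty}\ \sum_{(a+b)/2<d\leq N}\gamma_d\,\kappa_d^2\,E^{\ell-2r_d}\ \in[0,\infty].
\end{equation}

\begin{theorem}[on coefficients of one sign]
\label{th-sign}
Let $\gamma_1,\ldots,\gamma_N\geq0$. If $\tau<1$ for all links preceding $(a,b)$, then the load of $(a,b)$ tends to (\ref{tau}). Consequently, for all large $E$, a word is the code of exactly one mode if $\tau<1$ for all its links. It is the code of no mode if the first link with $\tau\geq1$ has $\tau>1$.
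\end{theorem}

\begin{proof}
We use induction over the links, so that all preceding links satisfy (\ref{cond}). Let $V$ be the detached state of $(a,b)$. Let $\phi$ be the real solution of
\begin{equation}
\label{cons}
E(1-\phi_n^2)\phi_n=\phi_{n+1}+\phi_{n-1}\quad(a<n\leq N),\qquad\phi_a=\phi_{N+1}=0,
\end{equation}
with $\phi_n\to\eps_n$ for $a<n\leq N$. It exists by the Implicit Function Theorem, since $1-3\eps_n^2\neq0$. We first prove that
\begin{equation}
\label{compare}
\big||V_n|-|\phi_n|\big|\leq C\sqrt{\delta g},\qquad g:=\sum_{n>a}|\gamma_n||V_n|^2,
\end{equation}
and then compute the size of $\phi_d$.

At a quiet site, $V_n=\delta(1+O(\delta))(V_{n+1}+V_{n-1})$. Iteration shows that $V_n=O(\delta^j)$, where $j$ is the distance from $n$ to the nearest excited site of $V$. It also shows that $|V_n|=\delta^j(1+o(1))$ if that site is unique. The same holds for $\phi$.

\vspace{0.2cm}

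{\bf Phases.} At an excited site $n$, put $e_n=\eps_nV_n/|V_n|$. Let $(a',b')$ be a preceding link with gap length $\ell'$, and put $A_n=\Im(\bar e_{b'}V_n)$. Then $A_{b'}=0$. Summation of (\ref{stat}) against $\bar V_n$ gives
$$
\Im(\bar V_{b'-1}V_{b'})=\sum_{n\geq b'}\gamma_n|V_n|^2,
$$
so $|A_{b'-1}|\leq Cg$. In the gap, $|A_{n-1}|\leq E|A_n|+|A_{n+1}|+|\gamma_nV_n|$. Hence
$$
|A_{a'}|\leq CE^{\ell'}g+C\sum_{a'<n<b'}E^{n-a'-1}|\gamma_nV_n| .
$$
A term with $n\leq(a'+b')/2$ is at most $C(E^{\ell'}g)^{1/2}$. For the other terms, $E^{n-a'-1}=E^{\ell'}\delta^{b'-n}\leq CE^{\ell'}|V_n|$, so they are at most $CE^{\ell'}g$. Since also $|A_{a'}|\leq2$, we obtain $|A_{a'}|\leq C(E^{\ell'}g)^{1/2}$. If $(a',b')$ is the $j$th link, then $\Re(\bar e_{b'}e_{a'})\to\sigma_{b'}c_j>0$ by (\ref{ift}). Therefore
\begin{equation}
\label{phase}
|e_{a'}-e_{b'}|\leq C(E^{\ell'}g)^{1/2}.
\end{equation}

\vspace{0.2cm}

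{\bf Amplitudes.} Let $\pi(n)$ be the excited site of $V$ nearest to $n$, the left one in case of a tie. Put $Z_n=\bar e_{\pi(n)}V_n$. Then $Z_n\to\eps_n$ for $a<n\leq N$, and $Z_n$ is real at the excited sites. Up to a purely imaginary term at $n=b$,
$$
E(1-|Z_n|^2)Z_n-Z_{n+1}-Z_{n-1}=i\gamma_nZ_n+\sum_\pm(\bar e_{\pi(n)}-\bar e_{\pi(n\pm1)})V_{n\pm1}.
$$
If $\pi(n)\neq\pi(n\pm1)$, these two sites form a preceding link and $|V_{n\pm1}|\leq C\delta^{(\ell'-1)/2}$. By (\ref{phase}), the right-hand side is therefore $O(\sqrt{Eg})$. Subtract (\ref{cons}), keeping only the real part at the excited sites. For large $E$ this gives
$$
\tfrac12E\,|Z_n-\phi_n|\leq2\max_j|Z_j-\phi_j|+C\sqrt{Eg},
$$
and (\ref{compare}) follows.

By (\ref{compare}) and the triangle inequality, $\sum_{n>a}|\gamma_n|\phi_n^2=g\,(1+O(\sqrt\delta))$. In this sum and in $g$, the terms with $n\leq(a+b)/2$ are $O(\delta^{\ell+1})$. They include all terms with $\gamma_n<0$. Thus
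\begin{equation}
\label{Tphi}
T=(1+o(1))\,E^\ell\sum_{(a+b)/2<d\leq N}\gamma_d\,\phi_d^2+o(1).
\end{equation}

\vspace{0.2cm}

{\bf Interference.} Fix $d$ in this sum. If $r_d=0$, then $|\phi_d|\to1=\kappa_d$. Otherwise extend $\phi$ as an odd sequence about $N+1$, so that it solves (\ref{cons}) for $a<n<2N+2-a$. Put $R=\min(r_d,d-a)\geq1$ and $S_j=\phi_{d+j}+\phi_{d-j}$. For $0\leq j<R$, adding the equations at $d\pm j$ gives
$$
B_jS_j=\delta(S_{j+1}+S_{j-1}),\qquad B_j=1-\phi_{d+j}^2+\phi_{d+j}\phi_{d-j}-\phi_{d-j}^2 .
$$
Here $B_j\to1-3\eps_{d+j}^2\in\{1,-2\}$, $B_0\to1$, and $S_{-1}=S_1$. We find successively that $\phi_d=\delta S_1/B_0$ and $S_j=\delta S_{j+1}/(B_j+O(\delta^2))$ for $0<j<R$. Hence
$$
|\phi_d|=(1+o(1))\,\delta^R\,|S_R|\prod_{0<j<R}2^{-|\eps_{d+j}|} .
$$
If $r_d<d-a$, this equals $(1+o(1))\kappa_d\delta^{r_d}$. If $r_d\geq d-a$, then $2r_d\geq2R>\ell$, and the site $d$ contributes to neither (\ref{tau}) nor the limit of (\ref{Tphi}). Thus $T\to\tau$, and Theorem~\ref{th-main} gives the remaining claims.
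\end{proof}

\begin{theorem}[on the defect chain]
\label{th-defect}
Consider the defect chain with $2\leq d\leq N$, and assume that $\gamma>0$ is not an integer power of $4$. For all large $E$, the modes are in one-to-one correspondence with the words in which every link with $a+b<2d$ satisfies
\begin{equation}
\label{rule}
\ell<2r_d,\qquad\mbox{or}\qquad \ell=2r_d\ \mbox{ and }\ \gamma\kappa_d^2<1 .
\end{equation}
Their number satisfies
\begin{equation}
\label{count}
\frac{3^N}{31\sqrt d}\leq\cN(E)\leq\frac{6\cdot3^N}{\sqrt d}.
\end{equation}
\end{theorem}

\begin{proof}
Since $\kappa_d^2$ is an integer power of $4$, the value $\tau=1$ does not occur. The correspondence therefore follows from Theorem~\ref{th-sign}.

The map $\sigma\mapsto(\eps_1,\ldots,\eps_N)$, extended by $0\mapsto0$, is a bijection of $\{0,\pm1\}^N$. We may thus regard $\eps_1,\ldots,\eps_N$ as independent uniform letters, with $r_d=\infty$ for the zero sequence. For $r\leq d$, the event $r_d\geq r$ prescribes $\eps_d,\eps_{d-1},\ldots,\eps_{d-r+1}$ successively in terms of letters with larger indices. It has probability $3^{-r}$ and is independent of $\eps_1,\ldots,\eps_{d-r}$.

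For the lower bound, let $r$ be the least integer with $9^r\geq4d$. Then $1\leq r\leq d-1$ and $3^r<6\sqrt d$. Require that $r_d\geq r$, that $\eps_1\eps_{d-r}\neq0$, and that $[1,d-r]$ contain no $2r$ consecutive zeros. A link with $b\leq d-r$ then has $\ell<2r$. So does a link with $a\geq d-r$ and $a+b<2d$. Hence (\ref{rule}) holds. These requirements are met with probability at least
$$
3^{-r}\left(\tfrac49-d\,9^{-r}\right)\geq\tfrac7{36}\,3^{-r}>\frac1{31\sqrt d}.
$$

For the upper bound, let a word satisfy (\ref{rule}) with $r_d=r<d$. One of $\eps_{d\pm r}$ is nonzero. After a reflection about $N+1$ if necessary, this shows that the support meets $[d-r,d+r]$. Every run of zeros in $[1,d-r-1]$ therefore lies in the gap of a link with $a+b<2d$, and its length is at most $2r$.

Let $p_n$ be the probability that $n$ letters contain no $k$ consecutive zeros. Then $p_k=1-3^{-k}$ and, for $n>k$,
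$$
p_{n-1}-p_n=\tfrac23\,3^{-k}p_{n-k-1}\geq\tfrac23\,3^{-k}p_{n-1}.
$$
Thus $p_n\leq\exp[-\frac233^{-k}(n-k+1)]$ for all $n\geq0$. Take $k=2r+1$ and $n=d-r-1$, and use $(3r+1)9^{-r}\leq1$. With $x_r=3^{-r}\sqrt d$, we obtain
$$
3^{-N}\cN(E)\leq3^{-d}+\frac{e^{2/9}}{\sqrt d}\sum_{r\geq0}x_re^{-2x_r^2/9}.
$$
Since $xe^{-2x^2/9}\leq\min(x,2/x)$, the sum is bounded by two geometric series with total at most $3\sqrt2$. This proves (\ref{count}).
\end{proof}

As an illustration, take $N=d=3$. The six words $(\pm1,\pm1,0)$ and $(\pm1,0,0)$ satisfy (\ref{rule}) for every $\gamma$. The ten words $(\pm1,\pm1,\pm1)$ and $(0,\pm1,0)$ satisfy it for $\gamma<1$, and no other word does. For $0<\gamma<1$ there are thus $16$ modes, two more than $2^{N+1}-2$. In the two additional modes both central sites are quiet. For $d=1$ and any $N$, formula (\ref{tau}) gives $\tau=\gamma$ at the central link and $\tau=0$ at all others. That chain has $3^N-1$ large-amplitude modes if $0\leq\gamma<1$ and none if $\gamma>1$.

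\section{Conclusion}
\label{sec:concl}

We have classified the $\PT$-invariant modes of the dNLS chain by ternary words subject to one inequality for each link. The classification holds from the fixed energy $E=100$ onwards, for finite and infinite chains, with no restriction on the gain and loss beyond $\PT$ symmetry. The count $2^{N+1}-2$ of \cite{PZK} is the special case in which the links between adjacent sites pass and all other links fail. For the clustered chain with weak gain, this regime begins at $E=\gamma^{-1}+O(1)$.

In the anticontinuum limit, the inequalities become algebraic conditions that apply to resonant chains as well. They have a closed form for coefficients of one sign. For the defect chain, the number of modes grows with the base $3$ of the conservative lattice instead of the base $2$.

The test does not decide the critical words, in which a load lies within $15/E$ of one. For fixed coefficients of a finite chain and large $E$, such words occur only on an algebraic set that avoids the origin. The constants $100$ and $15$ have not been optimized. We have not considered stationary states without $\PT$ invariance or the stability of the new modes, both of which depend on $\chi_n$.

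\end{document}
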